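\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Blow-up and non-uniqueness for critical Burgers systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scalar conservation laws with the critical dissipation $\Lambda=\sqrt{-\p_x^2}$ are globally
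well-posed. By means of an explicit self-similar profile and a localization argument, we show
that this is false for systems. We construct a symmetric $2\times2$ system
$\p_tu+\p_xf(u)+\Lambda u=0$ and a solution with data in $C_c^\infty(\R)$ which stays in a bounded
region of strict hyperbolicity and genuine nonlinearity, but develops a jump in finite time. For a
$3\times3$ system, such a solution has several continuations, all smooth after the singular time
and all satisfying the energy identity. Jumps also form for coupled Burgers equations with
quadratic flux, and in uniformly convex elastodynamics with structural damping.
\end{abstract}

2020 Mathematics Subject Classification: 35L65, 35R11, 35B44, 35A02

Key words and phrases: Burgers systems; Critical dissipation; Self-similar blow-up;
Non-uniqueness; Structural damping

\section{Introduction}
This paper is concerned with systems of conservation laws with fractional dissipation,
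\begin{equation}\label{eq1.1}
\begin{cases}
\p_tu+\p_xf(u)+\Lambda^\alpha u=0\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $x\in\R$, $u(x,t)\in\R^n$, $0<\alpha\le2$, and $\Lambda^\alpha$ has symbol $|\xi|^\alpha$.
The system is called \emph{symmetric} when $f=\nabla\Phi$. Its smooth solutions then obey the
same energy identity as those of the Burgers equation:
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\Lambda^{\frac\alpha2}u\|_{L^2}^2\dd\tau=\|u_0\|_{L^2}^2 .
\end{equation}

The case $n=1$ is well understood. For the Burgers flux, shocks can form when $\alpha<1$
\cite{A-D-V,D-D-L,K-N-S}, and they cannot when $\alpha\ge1$ \cite{D-D-L,K-N-S}. In the critical
case $\alpha=1$, Miao and Wu \cite{M-W} proved global well-posedness in $\dot B^{1/p}_{p,1}$ for
$p<\infty$, and Iwabuchi \cite{Iw} reached $p=\infty$. Regularity at $\alpha=1$ does not depend on
the form of the nonlinearity: for \emph{every} smooth scalar flux, bounded entropy solutions are
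unique \cite{Al} and regular for positive times \cite{A-B,Si}. The methods behind these results
were largely developed for the critical quasi-geostrophic equation. They are the modulus of
continuity \cite{K-N-V}, De Giorgi iteration \cite{C-V,C-C}, and nonlinear maximum principles
\cite{Co-V}, and each of them uses a maximum principle. For systems there is a local theory, see
e.g.\ \cite{An}, but we know of no earlier example of a singularity.

We ask whether the critical system
\begin{equation}\label{eq1.3}
\begin{cases}
\p_tu+\p_xf(u)+\Lambda u=0\\
u(x,0)=u_0(x)
\end{cases}
\end{equation}
remains regular once one has both the energy identity and a bound for the scale-invariant norm
$\|u\|_{L^\infty}$. The answer is negative as soon as $n=2$. Below, a solution is called
\emph{smooth} on a time interval if it is continuous there with values in every $H^s(\R)$.

\begin{theorem}\label{thm1.1}
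There exist $\Phi\in C_c^\infty(\R^2)$ and $u_0\in C_c^\infty(\R;\R^2)$ such that the solution of
\eqref{eq1.3} with $f=\nabla\Phi$ is smooth on $[0,1)$, is bounded on $\R\times[0,1)$, and
converges in $L^2$, as $t\to1$, to a function with a jump at $x=0$. Locally uniformly in $y$,
\begin{equation}\label{eq1.4}
\lim_{t\to1}u\big((1-t)y,t\big)=\Big(2\arctan y+\frac{4y}{1+y^2},\ -\frac{2y^2}{1+y^2}\Big).
\end{equation}
On a neighborhood of the closure of the range of $u$, the flux is real analytic and strictly
hyperbolic, and both characteristic fields are genuinely nonlinear.
\end{theorem}

\begin{remark}
The number of equations is optimal by the scalar theory. The order of the dissipation is optimal
too: with the same flux, \eqref{eq1.1} is globally regular for every $\alpha\in(1,2]$. Global
regularity also holds for $\alpha=1$ if the characteristic speeds stay in an interval of length
less than $2$. Both facts are proved in the appendix.
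\end{remark}

Our second result says that uniqueness can be lost at the singularity.

\begin{theorem}\label{thm1.2}
For every $N\ge2$ there exist $\Phi\in C_c^\infty(\R^3)$ and $u_0\in C_c^\infty(\R;\R^3)$ such
that \eqref{eq1.3} with $f=\nabla\Phi$ has $N$ distinct weak solutions in
\[
\mathcal C([0,2];L^2)\cap L^2(0,2;H^{\frac12})\cap L^\infty(\R\times[0,2]).
\]
Each of them is smooth on $[0,1)$ and on $(1,2]$, and satisfies \eqref{energy} for all $t\in[0,2]$.
\end{theorem}

\begin{remark}
The non-unique scalar solutions of Alibaud and Andreianov \cite{A-A} require $\alpha<1$ and are
excluded by the entropy condition. Ours are smooth except at one time, at which they are
continuous in $L^2$. They therefore satisfy the exact balance law of every smooth entropy.
\end{remark}

The same mechanism operates in two more rigid classes of equations. The first consists of coupled
Burgers equations. The second is nonlinear elasticity with the structural damping of Chen and
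Russell \cite{C-R}, which acts on the velocity only.

\begin{theorem}\label{thm1.3}
{\rm(i)} Let $\nu_1\ne\nu$ be positive and $D=\diag(\nu_1,\nu,\nu,\nu,\nu)$. There is a polynomial
$\Phi$ of degree three on $\R^5$ such that
\[
\p_tu+\p_x\nabla\Phi(u)+D\Lambda u=0
\]
has a bounded smooth solution on $[0,1)$, with data in $C_c^\infty$, which develops a jump at $t=1$.

{\rm(ii)} For every $\varepsilon\in(0,1)$ there are $a>0$ and $W\in C^\infty(\R^2)$, with
$(1-\varepsilon)a\le\nabla^2W\le(1+\varepsilon)a$ on $\R^2$, such that
\begin{equation}\label{eq1.5}
\p_t^2w-\p_x\big(\nabla W(\p_xw)\big)+2\Lambda\p_tw=0
\end{equation}
has a solution for which $(\p_xw,\p_tw)$ is smooth on $[0,1)$, while the strain $\p_xw$ stays
bounded and develops a jump at $t=1$.
\end{theorem}

\begin{remark}
In all three theorems the nonlinearity is constructed together with the solution. We do not prove
that the singularities are stable, and we make no claim about any prescribed system, such as
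polytropic gas dynamics. Choosing the solution before the equation is a classical idea. It goes
back to De Giorgi \cite{DG} for elliptic systems, and was used for parabolic systems by Star\'a and
John \cite{S-J} and Mooney \cite{Mo}, and for wave systems by Tao \cite{Tao}. The closest of these
works is \cite{Mo}, where, as in \eqref{eq1.4}, the profile overshoots its limit at infinity. To
obtain non-uniqueness from several forward self-similar solutions with the same data is also a
known strategy, see \cite{J-S}.
\end{remark}

All our examples are of the form
\begin{equation}\label{eq1.6}
\p_tu+\p_xf(u)+D\Lambda u=0,
\end{equation}
with $f$ smooth and $D$ a constant matrix, and they satisfy the following condition:
\begin{itemize}
\item[(S)] there is a smooth symmetric positive definite matrix $S(u)$ such that $S(u)f'(u)$ is
symmetric and $S(u)D$ is symmetric positive definite.
\end{itemize}
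We identify $y\in[-\infty,\infty]$ with $\phi=2\arctan y\in[-\pi,\pi]$. A function $U(y)$ which is
smooth in $\phi\in[-\pi,\pi]$ is called a \emph{backward} (resp.\ \emph{forward}) \emph{profile} if
$U(x/|t|)$ solves \eqref{eq1.6} for $t<0$ (resp.\ $t>0$). The main analytic tool of the paper turns
profiles into solutions of finite energy. It needs no spectral hypothesis.

\begin{theorem}\label{thm1.4}
Assume {\rm(S)}. Let $U$ be a backward profile with $U(0)=0$ and $f'(U(-\infty))=f'(U(+\infty))$.
Let $V_1,\dots,V_N$, $N\ge0$, be forward profiles with $V_k(\pm\infty)=U(\pm\infty)$. For every
$\delta>0$ there are $T>0$ and a smooth solution $u$ of \eqref{eq1.6} on $[-T,0)$ with the
following properties.
\begin{enumerate}
\item $u(-T)\in C_c^\infty$, and the range of $u$ lies within distance $\delta$ of the range of $U$.
\item As $t\to0^-$, $u(|t|y,t)\to U(y)$ locally uniformly, and $u(t)$ converges in $L^2$ to a
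function which is continuous for $x\neq0$ and has the limits $U(\pm\infty)$ as $x\to0^\pm$.
\item For each $k$, $u$ extends to a bounded weak solution $u^k\in\mathcal C([-T,T];L^2)$ which is
smooth on $(0,T]$, and $u^k(ty,t)\to V_k(y)$ locally uniformly as $t\to0^+$.
\end{enumerate}
\end{theorem}

The condition $U(0)=0$ can always be arranged by a translation of the state space. The scaling
$u(\lambda x,\lambda t)$ and a shift of time then replace $[-T,T]$ by $[0,2]$.

Section 2 collects energy estimates and two lemmas on profiles. Theorem \ref{thm1.4} is proved in
Section 3. Section 4 contains the explicit examples, which give Theorem \ref{thm1.1} and
Theorem \ref{thm1.3}(i). Sections 5 and 6 are devoted to Theorem \ref{thm1.2} and
Theorem \ref{thm1.3}(ii), respectively.

\paragraph{Notation:}
We write $A\lesssim B$ for an inequality up to a harmless constant, and
$\langle x\rangle=(1+x^2)^{1/2}$. The Hilbert transform $H$ has symbol $-i\sgn\xi$, and
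$\Lambda w=H\p_xw$ whenever $\p_xw\in L^2$. For profiles, a prime denotes $\mathrm d/\mathrm dy$ and
a dot denotes $\mathrm d/\mathrm d\phi$. We fix even nonnegative functions $\chi,\rho\in C_c^\infty(-2,2)$
with $\chi\le1$, $\chi=1$ on $[-1,1]$, and $\int\rho=1$.

\section{Preliminaries}
We start from the energy estimate for the linear system
\begin{equation}\label{eq2.1}
\p_tw+\p_x(Aw)+D\Lambda w=g,\qquad w(t_0)=w_0,\qquad A=f'(b(x,t)).
\end{equation}

\begin{lemma}\label{lem2.1}
Assume {\rm(S)}, let $t_1-t_0\le2$, and let $\p_tb$ and all $\p_x^kb$, $k\geq0$, be bounded on
$\R\times[t_0,t_1]$. For $s\ge0$, \eqref{eq2.1} has a unique solution in
$\mathcal C([t_0,t_1];H^s)$ whenever the right-hand side below is finite, and
\[
\|w\|_{L^\infty H^s}+\|w\|_{L^2H^{s+1/2}}\lesssim\|w_0\|_{H^s}+\|g\|_{L^1H^s+L^2H^{s-1/2}}.
\]
If the left-hand side is taken over $[t_0+\frac12,t_1]$ only, then $\|w_0\|_{H^s}$ may be replaced
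by $\|w_0\|_{L^2}$.
\end{lemma}

\begin{proof}
The function $v=(1-\p_x^2)^{s/2}w$ satisfies the same equation, with force $(1-\p_x^2)^{s/2}g$, up
to a term of size $O(\|v\|_{L^2})$ in $L^2$. Pair this equation with $S(b)v$. The transport term is
$O(\|v\|^2_{L^2})$ since $SA$ is symmetric. Write $SD=B^2$ with $B$ symmetric positive definite. The
commutator $[\Lambda,B]$ is bounded on $L^2$ for Lipschitz $B$ \cite{Ca}, so that
\[
\int SD\Lambda v\cdot v\ge\|\Lambda^{\frac12}(Bv)\|_{L^2}^2-C\|v\|_{L^2}^2
\ge c\|v\|_{H^{1/2}}^2-C\|v\|_{L^2}^2 .
\]
Gronwall's inequality gives the estimate, and existence follows by the usual mollification. For
the last assertion, restart the estimate finitely many times, each time at an instant where half
a derivative has been gained.
\end{proof}

The same energy method gives the standard local theory (cf.\ \cite[Chapter 16]{Ta}). Under (S),
data in $H^2$ generate a local solution of \eqref{eq1.6}. It is smooth for positive times, and up
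to the initial time if the data belong to every $H^s$. It can be continued as long as $u$ is
bounded and $\p_xu\in L^1_tL^\infty_x$, and it is unique among the solutions in $\mathcal C_tL^2$
with these two properties. In particular, a solution in $\mathcal C_tH^{3/2}\cap L^2_tH^2$ is smooth
after its initial time.

Let now $D=\mathrm{Id}$. With $F=f(U)$ and $G=f(V)$, the backward and forward profile equations are
\begin{align}
yU'+\Lambda U+F'&=0,\label{eq2.2}\\
-yV'+\Lambda V+G'&=0.\label{eq2.3}
\end{align}
They can be solved explicitly when $F$ and $G$ are regarded as given functions of $y$.

\begin{lemma}\label{lem2.2}
Let $F,G\in C_c^\infty(\R)$, and suppose that
\begin{equation}\label{eq2.4}
\int_\R\frac{F'(y)}{1+y^2}\dd y=0 .
\end{equation}
Then the formulas
\begin{align}
(1+y^2)U'=2\dot U&=\Lambda F-yF'-\frac1\pi\int_\R\frac{\Lambda F(\eta)}{1+\eta^2}\dd\eta,\label{eq2.5}\\
(1+y^2)V'=2\dot V&=\Lambda G+yG'\label{eq2.6}
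\end{align}
define solutions of \eqref{eq2.2} and \eqref{eq2.3} which are smooth in $\phi\in[-\pi,\pi]$.
Moreover $V(-\infty)=V(+\infty)$.
\end{lemma}

\begin{proof}
The function $h=F'+i\Lambda F$ belongs to the Hardy space of the upper half-plane. By Poisson's
formula and \eqref{eq2.4}, $h(i)=\frac i\pi\int\Lambda F/(1+\eta^2)\dd\eta$. The function
$-(h-h(i))/(y-i)$ lies in the same Hardy space, and its real part is the function $U'$ in
\eqref{eq2.5}. Hence it equals $U'+i\Lambda U$. Multiplying by $y-i$ and taking real parts, we
obtain \eqref{eq2.2}. In the same way $V'+i\Lambda V=-(G'+i\Lambda G)/(y+i)$, which gives
\eqref{eq2.3}. The latter function is $O(|y|^{-2})$ in the upper half-plane, so its integral over
$\R$ vanishes. Finally, $\Lambda F$ and $\Lambda G$ are analytic in $1/y$ near infinity.
\end{proof}

By an \emph{embedded arc} we mean a smooth injective map $U$ of $[-\pi,\pi]$ with $\dot U\ne0$. Let
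$\mathbf n$ be the unit normal of a planar embedded arc. In the tubular coordinates
$u=U(\phi)+r\mathbf n(\phi)$, the function
\begin{equation}\label{eq2.7}
\Psi(u)=\int_{-\pi}^{\phi}F\cdot\dot U\dd\phi'+r\,F(\phi)\cdot\mathbf n(\phi)
\end{equation}
satisfies $\nabla\Psi(U)=F$. We shall need a version of this observation which is stable under
perturbations.

\begin{lemma}\label{lem2.3}
Let $U$ be a planar embedded arc, let $F\in C_c^\infty((-L,L);\R^2)$ as a function of $y$, and put
$J=\int F\cdot U'\dd y$. There is $\Phi\in C_c^\infty(\R^2)$ with $\nabla\Phi(U)=F$ which equals $0$
near $U(-\infty)$ and $J$ near $U(+\infty)$.

If $U_k\to U$ uniformly and in $C^\infty_{loc}(\R)$, and $F_k\to F$ in $C_c^\infty(-L,L)$, then for
large $k$ the same conclusion holds for $(U_k,F_k)$, with potentials which are bounded in $C^2(\R^2)$.
\end{lemma}

\begin{proof}
Choose $r_0$ so that $(y,r)\mapsto U+r\mathbf n$ embeds $[-L-2,L+2]\times[-r_0,r_0]$, and so that the
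image of $[-L-1,L+1]\times[-r_0,r_0]$ does not meet $U(\{|y|\ge L+2\})$. Let $\zeta(y,r)$ be a cutoff
supported in the interior of the smaller rectangle and equal to $1$ near $[-L,L]\times\{0\}$. Let
$\Theta\in C_c^\infty(\R^2)$ equal $0$ near $U([-\infty,-L])$ and $1$ near $U([L,\infty])$. Since
$\Psi=0$ for $y\le-L$ and $\Psi=J$ for $y\ge L$, the function $\Phi=\zeta\Psi+(1-\zeta)J\Theta$ has
the required properties. The same $r_0,\zeta,\Theta$ serve for $(U_k,F_k)$ when $k$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm1.4}}
\begin{proof}
We remove the finitely many unstable directions of the profile by a choice of the initial data.
This is a familiar way of localizing self-similar solutions, cf.\ \cite{C-R-S}. The cases $t<0$ and
$t>0$ are treated together; in the second one, $V$ stands for one of the $V_k$. We take
$T=2^{1-j_0}$ small, and all constants are independent of $j_0$.

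\vskip0.3cm
\textbf{Step 1}: approximate solution and function spaces.

Let $u^s=U(x/|t|)$ for $t<0$ and $u^s=V(x/t)$ for $t>0$. Let $u^s_0$ equal $U(\pm\infty)$ for
$\pm x>0$, and let $\bar u_0(x)$ be the value of $U$ at $\phi=\pi\chi(x)\sgn x$. Set
\[
\bar u=\bar u_0+\chi\,(u^s-u^s_0).
\]
Then $\bar u=u^s$ for $|x|\le1$ and $\bar u=0$ for $|x|\ge2$. The range of $\bar u$ on $[-T,0)$ is
within $O(T)$ of the range of $U$, and $\bar u(t)\to\bar u_0$ in $L^2$ as $t\to0^\pm$. The first
derivatives of $\bar u-u^s$ and of $f(\bar u)-f(u^s)$ are bounded in $H^1$, uniformly for
$0<|t|\le1$. Therefore the error $E=\p_t\bar u+\p_xf(\bar u)+D\Lambda\bar u$ satisfies
\begin{equation}\label{eq3.1}
\|E(t)\|_{H^1}\lesssim1 .
\end{equation}
The function $u=\bar u+w$ solves \eqref{eq1.6} if and only if $\cL w=-E-\cN(w)$, where
\[
\cL w=\p_tw+\p_x(f'(\bar u)w)+D\Lambda w,\qquad
\cN(w)=\p_x\big(f(\bar u+w)-f(\bar u)-f'(\bar u)w\big).
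\]

Let $X$ be the space of continuous functions for which $\|w\|_X=|w(0)|+\|\p_xw\|_{H^{1/2}}$ is
finite. It is a Hilbert space for an equivalent norm, and $C_c^\infty$ is dense in it. Hardy's
inequality gives
\begin{equation}\label{eq3.2}
\|\langle x\rangle^{-1}w\|_{L^2}\lesssim\|w\|_X .
\end{equation}
Put $I=[-2,-1]$ in the case $t<0$ and $I=[1,2]$ in the case $t>0$, and
\[
\|w\|_Z=\|w\|_{\mathcal C(I;X)}+\|\p_xw\|_{L^2(I;H^1)}+\|\p_tw\|_{L^2(I;H^1)} .
\]
For $j\ge j_0$ and $t\in I$, write $w_j(x,t)=w(2^{-j}x,2^{-j}t)$. With $\gamma\in(0,\frac12)$ to be
chosen in Step 2, define
\begin{align*}
\|g\|_{\cY}&=\sup_{j\ge j_0}2^{\gamma j}\|2^{-j}g_j\|_{L^2(I;H^1)},\\
\|w\|_{\cZ}&=\sup_{j\ge j_0}2^{\gamma j}\|w_j\|_Z+T^{-\gamma}\|w\|_{L^\infty_{t,x}}
+T^{-\gamma-\frac12}\|w\|_{L^\infty_tL^2_x}.
\end{align*}
If the first term of $\|w\|_\cZ$ is at most $1$, then
\begin{equation}\label{eq3.3}
\int_{2^{-j}I}\|\p_tw\|_{L^\infty}\dd t\lesssim2^{-\gamma j},\qquad
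\int_{2^{-j}I}\|\p_tw\|_{L^2}\dd t\lesssim2^{-(\gamma+\frac12)j}.
\end{equation}
So the other two terms need to be checked at a single time only, and every $w\in\cZ$ extends
continuously to $t=0$ with values in $L^2\cap L^\infty$.

By \eqref{eq3.1}, $\|E\|_\cY\lesssim T^{\frac12-\gamma}$. Next,
$|\p_x\bar u_j|+|\p_x^2\bar u_j|\lesssim\langle x\rangle^{-1}$, so \eqref{eq3.2} shows that
$\cL:\cZ\to\cY$ is bounded. For bounded $w$, the rescaled nonlinear term and its $x$-derivative
are pointwise controlled by
\[
|w_j|\big(\langle x\rangle^{-1}|w_j|+|\p_xw_j|+|\p_x^2w_j|\big)+|\p_xw_j|^2 .
\]
By \eqref{eq3.2} and $H^{1/2}\hookrightarrow L^4$, the norm of this expression in $L^2(\R\times I)$
is at most $C(\|w\|_{L^\infty}+\|w_j\|_Z)\|w_j\|_Z$. The same computation for differences gives, on
the unit ball of $\cZ$,
\begin{equation}\label{eq3.4}
\|\cN(w)-\cN(\tilde w)\|_\cY\lesssim(\|w\|_\cZ+\|\tilde w\|_\cZ)\|w-\tilde w\|_\cZ .
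\end{equation}
We call $w\in\cZ$ \emph{admissible} if $w(-T)\in C_c^\infty$ in the case $t<0$, and if $w(0)=0$ in
the case $t>0$.

\vskip0.3cm
\textbf{Step 2}: the self-similar linear problem.

Let $A=f'(u^s)$. We claim that there is a bounded linear map which takes $g\in\cY$ to an admissible
solution $w\in\cZ$ of
\begin{equation}\label{eq3.5}
\p_tw+\p_x(Aw)+D\Lambda w=g .
\end{equation}
By self-similarity, $w_j$ has to solve the same equation on $I$, with force $2^{-j}g_j$.

Let $X_*=X$ for $t<0$ and $X_*=H^{3/2}$ for $t>0$. The Cauchy problem for \eqref{eq3.5} on $I$
satisfies
\begin{equation}\label{eq3.6}
\|w\|_{\mathcal C(I;X_*)}+\|w\|_Z\lesssim\|w_0\|_{X_*}+\|g\|_{L^2(I;H^1)} .
\end{equation}
For $w_0\in H^{3/2}$ this is Lemma \ref{lem2.1}. For $w_0\in X$, apply that lemma to $w-\rho*w_0$.
Its data lie in $H^{3/2}$, and the additional force lies in every $H^s$ by \eqref{eq3.2}. When
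$g=0$, the lemma also bounds the $H^1$ norm of $\p_xw$ at the final time by $C\|w_0\|_{X_*}$.

Taking $g=0$, define an operator $M$ on $X_*$ by
\[
Mw_0=w(\cdot/2,-1)\quad(t<0),\qquad Mw_0=w(2\,\cdot,2)\quad(t>0).
\]
Let $w^\infty$ and $M_\infty$ be the corresponding objects when $A$ is replaced by the constant
matrix $A_\infty=f'(U(\pm\infty))$.

The operator $M-M_\infty$ is compact. Indeed, let $w_0$ tend weakly to $0$ in $X_*$. By
\eqref{eq3.6} and the Aubin--Lions lemma, $w\to0$ in $L^2(I;H^1_{loc})$. Since
$A-A_\infty=O(\langle x\rangle^{-1})$ and $\p_xA=O(\langle x\rangle^{-2})$, it follows that
$\p_x((A-A_\infty)w)\to0$ in $L^2(\R\times I)$. Thus $w-w^\infty\to0$ in $L^2$ at the final time. At
that time $w-w^\infty$ is bounded in $H^2$, so it tends to $0$ in $H^{3/2}$.

For each $\xi$ and $t\geq0$, the matrix $e^{-t(i\xi A_\infty+|\xi|D)}$ is a contraction for the
scalar product given by $S(U(+\infty))$. Use this scalar product to define the Sobolev norms. In
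the case $t<0$ we get $\|\p_xM_\infty w_0\|_{H^{1/2}}\le2^{-1/2}\|\p_xw_0\|_{H^{1/2}}$. Hence
$M_\infty$ has norm at most $2^{-1/2}$ modulo an operator of rank one. In the case $t>0$,
$M_\infty$ has norm at most $2^{-1/2}$ on $L^2$ and maps $L^2$ into $H^{3/2}$. In both cases the
essential spectral radius of $M$ is at most $2^{-1/2}$. Outside the disc of this radius, the
spectrum consists of isolated eigenvalues of finite multiplicity.

We can therefore fix $\gamma\in(0,\frac12)$ such that $M$ has no spectrum on the circle of radius
$2^{-\gamma}$ in the case $t<0$, and none on the circle of radius $2^\gamma$ in the case $t>0$, for
any of the $V_k$. Let $P_s$ and $P_u$ be the spectral projections for the inside and the outside of
the circle. The range of $P_u$ has finite dimension, and $M$ is invertible on it.

Let $a_j$ be the value of $w_j$ at the left endpoint of $I$. The pieces $w_j$ fit together exactly when
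\[
a_{j+1}=Ma_j+b_j\quad(t<0),\qquad a_{j-1}=Ma_j+b_j\quad(t>0).
\]
Here $b_j$ is the contribution of the force, and $\|b_j\|_{X_*}\lesssim2^{-\gamma j}\|g\|_\cY$.
These recursions are solved by
\begin{align*}
a_j&=M^{j-j_0}e+\sum_{j_0\le k<j}M^{j-1-k}P_sb_k-\sum_{k\ge j}M^{j-1-k}P_ub_k&&(t<0),\\
a_j&=\sum_{k>j}M^{k-1-j}P_sb_k-\sum_{j_0<k\le j}M^{k-1-j}P_ub_k&&(t>0),
\end{align*}
where $e\in P_sX$ is free. By density, $P_sX$ has a finite-dimensional complement
$\Xi\subset C_c^\infty$. We let $e$ be the unique element for which $a_{j_0}\in\Xi$. Summing
geometric series, we find $\|a_j\|_{X_*}\lesssim2^{-\gamma j}\|g\|_\cY$. Since all norms on $\Xi$ are
equivalent, the claim follows from \eqref{eq3.6} and \eqref{eq3.3}.

\vskip0.3cm
\textbf{Step 3}: a right inverse of $\cL$.

Let $\|g\|_\cY\le1$. Split $g=g^1+g^2$ with $g^1=\chi(4x)g$, and set $\psi_1=\chi(2x)$ and
$\psi_2=1-\chi(8x)$, so that $\psi_ig^i=g^i$. Multiplication by these cutoffs is bounded on $\cY$
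and, by \eqref{eq3.2}, on $\cZ$. Let $w^1$ be the solution from Step 2 with force $g^1$. Let $w^2$
solve \eqref{eq2.1} with force $g^2$, with $b=(1-\chi(16x))\bar u$, and with zero data at $t=-T$,
respectively at $t=0$. This coefficient $b$ is smooth uniformly in time.

The definition of $\cY$ gives
\[
\int_{2^{-j}I}\|g^2\|_{L^2}^2\dd t\lesssim2^{-2\gamma j},\qquad
\int_{2^{-j}I}\|g^2\|_{H^1}^2\dd t\lesssim2^{(2-2\gamma)j}.
\]
For $t<0$, Lemma \ref{lem2.1} with $s=0,1,\frac32$ yields
\begin{gather*}
\|w^2(t)\|_{L^2}\lesssim T^{\gamma+\frac12},\qquad\|w^2(t)\|_{H^1}\lesssim|t|^{\gamma-\frac12},\\
\|w^2(t)\|_{H^{3/2}}+\|w^2\|_{L^2(-T,t;H^2)}\lesssim|t|^{\gamma-1}.
\end{gather*}
For $t>0$ it yields $\|w^2(t)\|_{L^2}\lesssim t^{\gamma+\frac12}$. The last assertion of the lemma,
applied to the rescaled function $w^2_j$ on $[\frac12,2]$, then bounds $w^2_j$ in
$\mathcal C(I;H^{3/2})\cap L^2(I;H^2)$ by $C2^{-\gamma j}$. In both cases $\p_tw^2$ is controlled by
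the equation, and $\psi_2w^2$ vanishes at $x=0$. Hence $\|\psi_2w^2\|_\cZ\lesssim1$.

On the support of $\psi_i$, the coefficient in the equation for $w^i$ equals $f'(\bar u)$. Thus
\[
\cL(\psi_1w^1+\psi_2w^2)=g+Kg,\qquad
Kg=\sum_{i=1}^2\big((\p_x\psi_i)f'(\bar u)w^i+D[\Lambda,\psi_i]w^i\big).
\]
The commutators are bounded on $L^2$ and on $H^1$. Consequently
\[
\|Kg\|_\cY\lesssim\sum_{i=1}^2\sup_t|t|^{\frac12-\gamma}
\big(\|w^i(t)\|_{L^2}+|t|\,\|w^i(t)\|_{H^1}\big)\lesssim T .
\]
For small $T$, the operator $\mathrm{Id}+K$ is invertible. We obtain a uniformly bounded right
inverse $\cS:\cY\to\cZ$ of $\cL$, all of whose values are admissible.

\vskip0.3cm
\textbf{Step 4}: the nonlinear problem.

Consider first $t<0$. By \eqref{eq3.4}, for small $T$ the map $w\mapsto-\cS(E+\cN(w))$ is a
contraction of a ball of radius $CT^{\frac12-\gamma}$ in $\cZ$. Let $w$ be its fixed point and
$u=\bar u+w$. Then $u(-T)\in C_c^\infty$, and $u\in\mathcal C_tH^{3/2}\cap L^2_tH^2$ on compact
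subintervals of $[-T,0)$, so $u$ is smooth. Moreover
\[
\|w\|_{L^\infty}\lesssim T^{\frac12},\qquad|w(|t|y,t)|\lesssim|t|^\gamma\langle y\rangle^{\frac12}.
\]
By \eqref{eq3.3}, $w(t)$ converges uniformly and in $L^2$ to a continuous function, which vanishes
at $x=0$. This proves assertions 1 and 2.

For $t>0$, put $\hat w(x,t)=w(x,-t)$, so that $\|\hat w\|_\cZ\lesssim T^{\frac12-\gamma}$. The same
contraction argument solves
\[
\tilde w=-\cS\big(E+\cL\hat w+\cN(\hat w+\tilde w)\big).
\]
Then $\bar u+\hat w+\tilde w$ is a bounded smooth solution on $(0,T]$, with rescaled limit $V$. As
$\tilde w(0)=0$, its $L^2$ limit at $t=0$ is that of $u$. The two pieces therefore form a weak
solution on $[-T,T]$, and assertion 3 follows.
\end{proof}

\section{Formation of jumps}
The profile equation has trigonometric solutions. With $z=e^{i\phi}=\frac{1+iy}{1-iy}$ we have
\begin{equation}\label{eq4.1}
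\p_y=(1+\cos\phi)\p_\phi,\quad y\p_y=\sin\phi\,\p_\phi,\quad\Lambda\phi=\sin\phi,\quad
\Lambda z^k=k(1+\cos\phi)z^k
\end{equation}
for $k\ge1$. The last identity holds because $z^k$ is bounded and holomorphic in the upper
half-plane. Let $\nu>0$ and $\mu=1+\nu$. Substitution of \eqref{eq4.1} shows that
$yU'+\nu\Lambda U+F'=0$ for each of the pairs
\begin{align}
U&=\phi+\mu\sin\phi,&F&=\mu^2\cos\phi,\label{eq4.2}\\
U&=\cos\phi,&F&=\phi-\mu\sin\phi,\label{eq4.3}\\
U&=z+\tfrac12z^2,&F&=i\big((\nu-1)z+\tfrac\mu2z^2\big).\label{eq4.4}
\end{align}
Constants may be added to $U$ and to $F$. It remains to write $F$ as a gradient along $U$.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Take $\nu=1$ and
\[
U=(\phi+2\sin\phi,\ \cos\phi-1),\qquad F=(4\cos\phi,\ \phi-2\sin\phi).
\]
This $U$ is the right-hand side of \eqref{eq1.4}. We compute
\begin{equation}\label{eq4.5}
\det(\dot U,\dot F)=(1+2\cos\phi)(1-2\cos\phi)-4\sin^2\phi=-3 .
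\end{equation}
In particular $\dot U\neq0$. The second component of $U$ determines $|\phi|$, and the first one has
the sign of $\phi$. So $U$ is an embedded arc, and it stays embedded when prolonged slightly beyond
$\pm\pi$. Near this arc, let
\[
\Phi=\Psi+mr^3,
\]
with $\Psi$ from \eqref{eq2.7} and $m$ a large constant, and extend $\Phi$ by a cutoff. Then $\Phi$ is
real analytic near the arc and $\nabla\Phi(U)=F$. Thus $U$ is a backward profile.

On the arc, the Hessian of $\Phi$ does not depend on $m$. It is determined by the relations
$\nabla^2\Phi\,\dot U=\dot F$ and $\nabla^2\Phi\,\mathbf n\cdot\mathbf n=0$. As $\dot U$ and $\dot F$ are
$2\pi$-periodic, it takes the same value at the two endpoints. By \eqref{eq4.5}, $\dot U$ is never
an eigenvector. Hence the two eigenvalues are distinct, and each unit eigenvector $e$ satisfies
$|e\cdot\mathbf n|\ge c>0$. If $\lambda$ is the corresponding eigenvalue, then on the arc
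\[
e\cdot\nabla\lambda=\nabla^3\Phi(e,e,e)=\nabla^3\Psi(e,e,e)+6m(e\cdot\mathbf n)^3\ne0
\]
for large $m$. Strict hyperbolicity and genuine nonlinearity therefore hold on a neighborhood of
the arc. We conclude by Theorem \ref{thm1.4} with $\delta$ small. The one-sided limits at the jump
are $(\pm\pi,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}{\rm(i)}]
A dilation of $x$ multiplies $D$ and $\Phi$ by the same constant, so we may assume $\nu<\frac13$. Let
$\mu_1=1+\nu_1$, $\mu=1+\nu$, and define $a,b>0$ by
\[
a^2=\mu_1^2+\mu^2,\qquad(1-3\nu)b^2=\mu_1^3+\mu^3+a^2\mu .
\]
Since $\mu_1\ne\mu$, we can introduce linear coordinates $(s,z,\zeta)\in\R\times\C\times\C$ on $\R^5$,
with $z=p+iq$, through
\[
u_1=s+\mu_1q,\qquad u_2=s+\mu q,\qquad u_3=ap,\qquad u_4+iu_5=b\big(z+\tfrac12\zeta\big).
\]
Let $U$ be the curve $(s,z,\zeta)=(\phi,e^{i\phi},e^{2i\phi})$. By \eqref{eq4.2}--\eqref{eq4.4}, it is a
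backward profile if, at each of its points, $\mathrm d\Phi$ equals the covector
\begin{align*}
F\cdot\mathrm du={}&a^2(p\dd s+s\dd p)+(\mu_1^3+\mu^3)p\dd q-a^2\mu q\dd p\\
&+b^2\im\Big[\big((\nu-1)\bar z+\tfrac\mu2\bar\zeta\big)\big(\mathrm dz+\tfrac12\mathrm d\zeta\big)\Big].
\end{align*}
Write $\omega\equiv\omega'$ if there is a real polynomial of degree at most three in
$(z,\bar z,\zeta,\bar\zeta)$ whose differential equals $\omega-\omega'$, as a covector on $\R^5$, at
each point of the curve. Quadratic polynomials give
\[
p\dd q\equiv-q\dd p\equiv\tfrac12\im(\bar z\dd z),\qquad\im(\bar\zeta\dd z)\equiv\im(\bar z\dd\zeta).
\]
At points where $|z|=1$ and $\zeta=z^2$, we also have
\[
\mathrm d\im\big(\bar z(\zeta-z^2)+2z\big)=\im(\bar z\dd\zeta),\qquad
\mathrm d\im(\bar z^2\zeta)=\im(\bar\zeta\dd\zeta)-2\im(\bar z\dd z).
\]
It follows that
\[
F\cdot\mathrm du-a^2\,\mathrm d(sp)\equiv
\tfrac12\big(\mu_1^3+\mu^3+a^2\mu+(3\nu-1)b^2\big)\im(\bar z\dd z)=0 .
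\]
So we may take $\Phi=a^2sp+\Phi_0(z,\zeta)$ with $\Phi_0$ of degree three. Its Hessian is independent
of $s$, and the two endpoints of $U$ differ only in $s$. Condition (S) holds with $S=\mathrm{Id}$,
and Theorem \ref{thm1.4} applies.
\end{proof}

\section{Non-uniqueness}
In order to attach forward profiles to the arc, we first make the flux vanish near its endpoints.

\begin{lemma}\label{lem5.1}
For large $R$ there are $F^R\in C_c^\infty(\R;\R^2)$, satisfying \eqref{eq2.4} and $\int F^R\dd y=0$,
and an embedded arc $U^R$ given by \eqref{eq2.5}, such that $U_1^R$ is odd and $U_2^R(\pm\infty)=0$.
As $R\to\infty$,
\begin{gather*}
U_1^R\to\phi+2\sin\phi\ \text{ in }C^1[-\pi,\pi],\qquad U_2^R\to1+\cos\phi\ \text{ uniformly},\\
\int F_1^R\dot U_1^R\dd\phi\to16\pi,\qquad\int F_2^R\dot U_2^R\dd\phi\to0 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $U=(\phi+2\sin\phi,1+\cos\phi)$ and $F=(4+4\cos\phi,\phi-2\sin\phi)$, so that $F_1=8/(1+y^2)$.
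By \eqref{eq4.1}, this pair satisfies \eqref{eq2.4} and \eqref{eq2.5}. Put
\[
F_1^R=\chi(y/R)F_1-m_RR^{-1}\rho(y/R),\qquad F_2^R=\chi(y/R)F_2-d_R\,y\rho(y).
\]
Choose $m_R=O(1)$ so that $\int F_1^R=0$, and $d_R=o(1)$ so that $F_2^R$ satisfies \eqref{eq2.4}.
The other two conditions on $F^R$ hold by parity. Parity also allows the stated normalization of $U^R$.

We have $(F^R-F)'\to0$ in $H^1$, and hence $\Lambda(F^R-F)\to0$ uniformly. Furthermore,
$y(F_1^R-F_1)'\to0$ uniformly, while $y(F_2^R-F_2)'$ is bounded and tends to $0$ locally uniformly.
By \eqref{eq2.5}, $\dot U_1^R\to\dot U_1$ uniformly, and $\dot U_2^R\to\dot U_2$ boundedly and locally
uniformly in $(-\pi,\pi)$. The stated limits follow by dominated convergence, since
$\int F_1\dot U_1\dd\phi=16\pi$ and $\int F_2\dot U_2\dd\phi=0$.

Finally, $\dot U\neq0$ and $\dot U_1(\pm\pi)=-1$. So each point of $[-\pi,\pi]$ has a fixed
neighborhood on which one component of $\dot U^R$ does not vanish for large $R$. Together with the
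uniform convergence to the injective map $U$, this shows that $U^R$ is an embedded arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Write $u=(u_1,u_\perp)\in\R\times\C$, and let a dot between vectors denote the real scalar product.

\vskip0.3cm
\textbf{Step 1}: a transverse forward wave.

Let $\beta\in C_c^\infty(-1,1)$ be even, not identically zero, and nonincreasing on $[0,\infty)$. The formula
\[
H\beta(y)=\frac1\pi\int_0^\infty\frac{\beta(y-\eta)-\beta(y+\eta)}{\eta}\dd\eta
\]
shows that $H\beta$ vanishes only at $y=0$. Hence the Hilbert transform of
$G_0=\beta+i\beta(\cdot-1)$ has no zero. Let $G=G_0(\cdot/\epsilon)$, and let $v$ be the solution
\eqref{eq2.6} of \eqref{eq2.3} with $v(\pm\infty)=0$. Since $y^2|\Lambda G|\lesssim\epsilon$,
\[
\|(v-HG)'\|_{L^1}=\Big\|\frac{yG'-y^2\Lambda G}{1+y^2}\Big\|_{L^1}\lesssim\epsilon .
\]
We can therefore fix $\epsilon$ so small that
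\begin{equation}\label{eq5.1}
v\ne0\ \text{ on }[-\epsilon,2\epsilon],\qquad
J_0:=\int G\cdot v'\dd y=\|\Lambda^{\frac12}G_0\|_{L^2}^2+O(\epsilon)>0 .
\end{equation}
Put $r_*=(17\pi/J_0)^{1/2}\|v\|_{L^\infty}$.

\vskip0.3cm
\textbf{Step 2}: the backward profile.

Fix $b>2r_*$, and set $U=(U_1^R,bU_2^R)$ and $F=(F_1^R,bF_2^R)$. We regard both as maps into
$\R\times\R\subset\R\times\C$. The endpoints of $U$ are $(\pm m,0)$, where $m=U_1^R(+\infty)$. The
function $\phi+2\sin\phi$ exceeds $\pi$ on $[\frac\pi2,\pi)$ and has derivative $-1$ at $\pi$. By
Lemma \ref{lem5.1}, we can take $R$ so large that
\[
U_1^R>m\ \text{ for }\phi\in[\tfrac\pi2,\pi),\quad U_2^R\ge\tfrac12\ \text{ for }|\phi|\le\tfrac\pi2,\quad
J:=\int F\cdot U'\dd y\in(0,17\pi).
\]
Then the arc $U$ meets the cylinder $Q=\{|u_1|\le m,\ |u_\perp|\le r_*\}$ only at its endpoints.
Lemma \ref{lem2.3} provides a potential $\Phi_-$, independent of $\im u_\perp$, with
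$\nabla\Phi_-(U)=F$. It equals $0$ near $(-m,0)$ and $J$ near $(m,0)$.

\vskip0.3cm
\textbf{Step 3}: the forward profiles.

For $k=1,\dots,N$, let $(v_k,G_k)=(J/J_0)^{1/2}e^{2\pi ik/N}(v,G)$ and
\[
V_k=(m\phi/\pi,\ v_k).
\]
By \eqref{eq4.1}, $\Lambda\phi=y\phi'$. Thus $V_k$ solves \eqref{eq2.3} with flux $(0,G_k)$. It lies
in $Q$ and has the same endpoints as $U$. Use $y=\tan(\pi u_1/2m)$ as a coordinate on the slab
$|u_1|<m$, and define
\[
\Phi_+=\frac J{J_0}\int_{-\infty}^yG\cdot v'\dd\eta
+\sum_{k=1}^N\chi\Big(\frac{|u_\perp-v_k(y)|}{\sigma}\Big)\,G_k(y)\cdot\big(u_\perp-v_k(y)\big).
\]
By \eqref{eq5.1}, the points $v_k(y)$ are distinct for $y$ in the support of $G$. For small
$\sigma>0$, only the $k$-th term of the sum can be nonzero near the curve $V_k$. On that curve,
\[
\nabla_{u_\perp}\Phi_+=G_k,\qquad\p_y\Phi_+=\frac J{J_0}G\cdot v'-G_k\cdot v_k'=0 .
\]
Moreover $\Phi_+=0$ for $u_1$ near $-m$, and $\Phi_+=J$ for $u_1$ near $m$. So $\Phi_+$ extends
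smoothly across the ends of $Q$, and it agrees with $\Phi_-$ near the two points where $Q$ meets
the arc.

A partition of unity now gives $\Phi\in C_c^\infty(\R^3)$ which equals $\Phi_-$ near the arc and
$\Phi_+$ near $Q$. For $f=\nabla\Phi$, the function $U$ is a backward profile, the $V_k$ are
distinct forward profiles, and $f'=0$ at the endpoints. Theorem \ref{thm1.4} yields $N$ solutions
with the same data in $C_c^\infty$. They are distinct because their rescaled limits are. The energy
identity holds on either side of the singular time, and it passes across that time by continuity
in $L^2$.
\end{proof}

\section{Elastodynamics with structural damping}
\begin{proof}[Proof of Theorem \ref{thm1.3}{\rm(ii)}]
We look for $W(v)=\frac12(1+c^2)|v|^2+2c\Phi(v)$, with $c$ large and $\nabla^2\Phi$ bounded
independently of $c$. The required bounds on $\nabla^2W$ then hold with $a=1+c^2$.

\vskip0.3cm
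\textbf{Step 1}: reduction to a first-order system.

Consider the system for $v,p\in\R^2$
\begin{equation}\label{eq6.1}
\p_tv-\p_xp+\Lambda v=0,\qquad\p_tp-\p_x\big(c^2v+2c\nabla\Phi(v)\big)+\Lambda p=0 .
\end{equation}
For large $c$ it satisfies (S), with $S=\diag(c^2\,\mathrm{Id}+2c\nabla^2\Phi,\mathrm{Id})$. Given a
smooth solution, put $q=p-Hv$. Since $H\Lambda=-\p_x$, we find
\[
\p_tv=\p_xq,\qquad\p_tq+2\Lambda q=\p_x\nabla W(v).
\]
Hence $(v,q)=(\p_xw,\p_tw)$ for a solution $w$ of \eqref{eq1.5}. By Theorem \ref{thm1.4}, it is
enough to find a suitable backward profile of \eqref{eq6.1}.

In the variables defined by $v=v_++v_-$ and $p=-c(v_+-v_-)$, system \eqref{eq6.1} becomes
\[
(\p_t\pm c\p_x+\Lambda)v_\pm=\mp\p_x\nabla\Phi(v).
\]
Let $v_+=U(\eta)$ and $v_-=\tilde U(\eta)$, where $\eta=x/|t|+c$ and $t<0$. We have to solve
\begin{equation}\label{eq6.2}
\eta U'+\Lambda U+F'=0,\qquad(\eta-2c)\tilde U'+\Lambda\tilde U-F'=0,\qquad\nabla\Phi(U+\tilde U)=F .
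\end{equation}

\vskip0.3cm
\textbf{Step 2}: construction of the profile.

Let $F\in C_c^\infty$. By Lemma \ref{lem2.2}, the first two equations in \eqref{eq6.2} can be solved
if $\ell_0(F)=\ell_c(F)=0$, where
\[
\ell_c(F)=\int\frac{F'(\eta)\dd\eta}{1+(\eta-2c)^2}
=\int\frac{2(\eta-2c)F(\eta)}{(1+(\eta-2c)^2)^2}\dd\eta .
\]
As $c\to\infty$, we have $-4c^3\ell_c(F)\to\int F$. Fix a pair $(U^R,F^R)$ from Lemma \ref{lem5.1},
so that $\ell_0(F^R)=\int F^R=0$. The functionals $\ell_0$ and $\int$ are independent on the span of
$\rho$ and $\eta\rho$. Thus there are vectors $a_c,b_c\to0$ such that
$F^c=F^R+a_c\rho+b_c\eta\rho$ satisfies both conditions.

Let $U^c$ and $\tilde U^c$ be the corresponding solutions, normalized by $U^c(0)=U^R(0)$ and
$\tilde U^c(0)=0$. By \eqref{eq2.5}, $U^c\to U^R$ uniformly and in $C^\infty_{loc}$. The same formula,
applied to $-F^c(\cdot+2c)$, gives
\[
(\tilde U^c)'=\frac{(\eta-2c)(F^c)'-\Lambda F^c+\kappa_c}{1+(\eta-2c)^2},\qquad
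\kappa_c=\frac1\pi\int\frac{\Lambda F^c\dd\eta}{1+(\eta-2c)^2}\to0 .
\]
Therefore $(\tilde U^c)'\to0$ in $L^1$ and in $C^\infty_{loc}$.

We may now apply Lemma \ref{lem2.3} to $(U^c+\tilde U^c,F^c)$. It gives potentials $\Phi$, bounded in
$C^2$ uniformly in $c$, for which the third equation in \eqref{eq6.2} holds. They are constant near
the two endpoints of $U^c+\tilde U^c$, and these endpoints are distinct. For large $c$, after a
translation of the state space, all the hypotheses of Theorem \ref{thm1.4} are met.
\end{proof}

\section{Appendix -- Global regularity}
We prove the two positive statements made after Theorem \ref{thm1.1}. Only elementary energy
estimates are needed.

\begin{proposition}
Let $f=\nabla\Phi$ be smooth, with $f'$, $f''$ and $f'''$ bounded. Suppose that $1<\alpha\le2$, or
that $\alpha=1$ and all eigenvalues of $f'$ lie in a fixed interval $[c-\theta,c+\theta]$ with
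$\theta<1$. Then smooth solutions of \eqref{eq1.1} are global.
\end{proposition}

\begin{proof}
Work on a bounded time interval, and pair the equation with $\Lambda^\alpha u$. Since
$\int\p_xu\cdot\Lambda^\alpha u=0$, we have for any constant $c$
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\Lambda^{\frac\alpha2}u\|_{L^2}^2+\|\Lambda^\alpha u\|_{L^2}^2
\le\|f'-c\,\mathrm{Id}\|_{L^\infty}\|\p_xu\|_{L^2}\|\Lambda^\alpha u\|_{L^2}.
\]
If $\alpha=1$, the right-hand side is absorbed because $\theta<1$. If $\alpha>1$, use
$\|\p_xu\|_{L^2}\le\epsilon\|\Lambda^\alpha u\|_{L^2}+C_\epsilon\|u\|_{L^2}$ and \eqref{energy}. In both
cases $\p_xu\in L^2_tL^2_x$. Next, by the symmetry of $f'$ and interpolation,
\[
\frac{\mathrm d}{\mathrm dt}\|\p_xu\|_{L^2}^2+2\|\Lambda^{\frac\alpha2}\p_xu\|_{L^2}^2
\lesssim\|\p_xu\|_{L^3}^3\lesssim\|\p_xu\|_{L^2}^2\|\Lambda^{\frac12}\p_xu\|_{L^2}.
\]
Young's and Gronwall's inequalities give $\p_xu\in L^\infty_tL^2_x$. Finally,
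\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|\p_x^2u\|_{L^2}^2+2\|\Lambda^{\frac\alpha2}\p_x^2u\|_{L^2}^2
&\lesssim\|\p_xu\|_{L^2}\|\p_x^2u\|_{L^4}^2+\|\p_xu\|_{L^6}^3\|\p_x^2u\|_{L^2}\\
&\lesssim\|\p_x^2u\|_{L^2}\|\p_x^2u\|_{H^{1/2}} .
\end{align*}
Thus $\|u\|_{H^2}$ stays bounded, and the solution can be continued.
\end{proof}

\end{document}
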